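\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{THM}{Theorem}[section]
\newtheorem{LEM}[THM]{Lemma}
\theoremstyle{definition}
\newtheorem{DEF}[THM]{Definition}
\newtheorem{EX}{Example}[section]

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\DD}{\mathbf{D}}
\newcommand{\Ob}{\mathrm{Ob}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\catP}{\overrightarrow{\mathbf{P}}}
\newcommand{\catM}{\overrightarrow{\mathbf{M}}}
\newcommand{\catU}{\overrightarrow{\mathbf{U}}}
\newcommand{\catV}{\overrightarrow{\mathbf{V}}}
\newcommand{\restr}[2]{#1{\upharpoonright}_{#2}}
\newcommand{\pto}{\rightharpoonup}

\title{The Ramsey property for posets and metric spaces\\ from Ramsey's theorem alone}
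\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Ma\v sulovi\'c used pre-adjunctions to derive from the Graham-Rothschild Theorem that finite linearly ordered
  posets, convexly ordered ultrametric spaces and linearly ordered metric spaces have the Ramsey property.

  We give a shorter proof whose only prerequisite is the finite Ramsey theorem. Posets are handled by an induction
  that adds one point at a time, using an auxiliary poset with one coordinate for each chain.
  A single pre-adjunction then yields both ultrametric and metric spaces.

  We also show that one of Ma\v sulovi\'c's statements, on tight sets of distances, needs an additional
  hypothesis, and we prove it in all the cases in which it is true.

  \bigskip

  \noindent \textbf{AMS Subj.\ Classification (2020):} 05C55, 05D10, 06A07
\end{abstract}

\section{Introduction}

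Structural Ramsey theory asks for which classes of finite structures the analogue of Ramsey's theorem~\cite{Ramsey} holds.
A class has the \emph{Ramsey property} if, given its members $A$, $B$ and a number $k$, it has a member $C$ so rich that
each $k$-coloring of the copies of $A$ in $C$ is constant inside some copy of $B$.
Three basic examples are posets with a linear extension~\cite{NR84,PTW,Fouche,Sokic},
convexly ordered ultrametric spaces~\cite{NVT} and linearly ordered metric spaces~\cite{Nesetril}.

Ma\v sulovi\'c~\cite{Mas} obtained all three by one method. He showed that the Ramsey property passes along
\emph{pre-adjunctions}, and carried it in this way from parameter words to posets, and from posets to ultrametric and
metric spaces. The transfer principle itself has a proof of a few lines, which we reproduce in
Section~\ref{sec.prelim} and do not claim to improve. The work lies in the three Ramsey theorems, and it is
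their proof that we simplify.

The decisive case is that of posets, for which we know of three routes (see~\cite{HK} for the history).
The first combines the product Ramsey theorem with the dual Ramsey theorem~\cite{PTW,Fouche,Sokic,SZ}.
The second starts from the Ramsey theorem for ordered relational structures and iterates the partite
construction~\cite{NR18}. The third, the most direct so far and the closest to this paper, encodes posets by
parameter words and invokes the Graham-Rothschild Theorem~\cite{GR}. It was introduced in~\cite{Mas} and
reworked by Hubi\v cka~\cite{Hub}. Each route rests on a substantial Ramsey theorem, which in turn is usually
proved by repeated use of the Hales-Jewett Theorem.

We use none of these tools. In Section~\ref{sec.main} one application of Ramsey's theorem shows that a point can be
attached above any downset of a poset without affecting the color of the old part (Lemma~\ref{lem.step}).
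Induction on $n$ then gives an embedding of every linearly ordered poset on $\{1,\ldots,n\}$ such that the color of a subset does not
depend on the relations outside it (Theorem~\ref{thm.local}). In Section~\ref{sec.cases} a last application of
Ramsey's theorem gives the result for posets (Theorem~\ref{thm.posets}). This whole argument is shorter than the
encoding which in~\cite{Mas} only reduces the problem to the Graham-Rothschild Theorem.

For metric spaces we keep the idea of~\cite{Mas}, which is to represent a point by the chain of balls around it.
We index the balls by their radii rather than by the positions of the radii in a list. The two pre-adjunctions
of~\cite{Mas} for ultrametric and metric spaces then become one, and the lemma on extending a set of distances
to a tight set is no longer needed. The outcome is Theorems~\ref{thm.ultra} and~\ref{thm.met}.

Altogether we prove every theorem of Sections 3 and 4 of~\cite{Mas} at its stated strength, with one necessary exception.
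Theorem~4.4$(a)$ of~\cite{Mas} is false as stated (Example~\ref{ex.counter}), and
Theorem~\ref{thm.met}$(a)$ says exactly when its conclusion holds.

\section{Preliminaries}
\label{sec.prelim}

We write $[n]=\{1,\ldots,n\}$. A \emph{partial map} $s:[n]\pto X$ is a map into $X$ from a possibly empty subset of $[n]$.
A \emph{$k$-coloring} is a map into a $k$-element set.

\subsection{Structures}

Structures are finite and nonempty, and are denoted by the same letter as their underlying sets.
An \emph{embedding} is an injection that preserves and reflects the relations, and preserves the distances if there are any.
Restrictions of structures and maps to $E$ are written $\restr PE$ and $\restr gE$.

A \emph{linearly ordered poset} is a set with a partial order $\sqsubseteq$ and a linear order $<$ such that
$x\sqsubset y$ implies $x<y$. The words \emph{chain} and \emph{downset} always refer to $\sqsubseteq$.
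Thus a chain is a nonempty set of pairwise $\sqsubseteq$-comparable elements, and a downset is a possibly empty set $D$
such that $x\sqsubseteq y\in D$ implies $x\in D$. Let $\calP_n$ be the set of all linearly ordered posets on $[n]$ in which
$<$ is the usual order.

A \emph{linearly ordered metric space} is a metric space with an arbitrary linear order.
A \emph{convexly ordered ultrametric space} is an ultrametric space with a linear order in which each ball
$B(x,r)=\{y: d(x,y)\le r\}$ is an interval.

With embeddings as morphisms these three classes form the categories $\catP$, $\catM$ and $\catU$.
We write $\catM_S$ and $\catU_S$ for the full subcategories of spaces with all distances in $S\subseteq\RR$.

\subsection{The Ramsey property and its transfer}

For objects $A$, $B$, $C$ of a category, $C\longrightarrow(B)^A_k$ means that each $k$-coloring of $\hom(A,C)$ is constant on
$w\circ\hom(A,B)$ for some $w\in\hom(B,C)$. The category has the \emph{Ramsey property} if such a $C$ exists for all $k\ge2$ and
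all $A$, $B$ with $\hom(A,B)\ne\varnothing$. The following is the only result we use without proof.

\begin{THM}[Ramsey~\cite{Ramsey}]
  For all positive integers $p\le q$ and $k$ there is an $N$ such that for each $k$-coloring of the $p$-element subsets of $[N]$
  some $q$-element set $H\subseteq[N]$ is \emph{homogeneous}, that is, all its $p$-element subsets have the same color.
  We then write $N\longrightarrow(q)^p_k$.
\end{THM}

\begin{DEF}[\cite{Mas}]
  A \emph{pre-adjunction} between categories $\CC$ and $\DD$ consists of maps $F:\Ob(\DD)\rightleftarrows\Ob(\CC):G$ and,
  for $B\in\Ob(\DD)$ and $C\in\Ob(\CC)$, maps $\Phi:\hom_\CC(F(B),C)\to\hom_\DD(B,G(C))$ such that
  \begin{itemize}
  \item[(PA)] for all morphisms $u:F(B)\to C$ and $f:A\to B$ some morphism $v:F(A)\to F(B)$ satisfies $\Phi(u)\circ f=\Phi(u\circ v)$.
  \end{itemize}
\end{DEF}

\begin{THM}[{\cite[Theorem 3.2]{Mas}}]\label{thm.transfer}
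  Given such a pre-adjunction, if $\CC$ has the Ramsey property then so does $\DD$.
\end{THM}
\begin{proof}
  Let $\hom_\DD(A,B)\ne\varnothing$. By (PA) with $u$ the identity, $\hom_\CC(F(A),F(B))\ne\varnothing$, so there is a
  $C\longrightarrow(F(B))^{F(A)}_k$. If $\chi$ is a $k$-coloring of $\hom_\DD(A,G(C))$, then $\chi\circ\Phi$ is constant on
  $u\circ\hom_\CC(F(A),F(B))$ for some $u:F(B)\to C$. By (PA), $\chi$ is constant on $\Phi(u)\circ\hom_\DD(A,B)$.
\end{proof}

\section{Colorings and one-point extensions}
\label{sec.main}

To add a new last point to a linearly ordered poset $X$ is to choose the downset $D$ of elements that lie below it.
We want to make this choice without affecting the color of $X$. To this end we give each $x\in X$ two images,
$a(x)$ below the new point and $b(x)$ not below it.

\begin{LEM}\label{lem.step}
  For every linearly ordered poset $X$ and every $k$ there is a linearly ordered poset $Y$ with the following property.
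  For each $k$-coloring of $\hom(X,Y)$ there are maps $a,b:X\to Y$ and a point $z\in Y$ such that
  \begin{itemize}
  \item[\textup{(i)}] the maps
    \[
      h_D(x)=\begin{cases} a(x), & x\in D,\\ b(x), & x\notin D,\end{cases}
    \]
    where $D$ ranges over the downsets of $X$, are embeddings of the same color;
  \item[\textup{(ii)}] $a(x)\sqsubset z$, $b(x)\not\sqsubseteq z$ and $b(x)<z$ for all $x\in X$.
  \end{itemize}
\end{LEM}
\begin{proof}
  Fix any linear order on the set of chains of $X$, and order the set
  \[
    \Pi=\{(K,x): K \text{ is a chain of } X,\ x\in K\}
  \]
  lexicographically. Put $p=|\Pi|$ and take $N\longrightarrow(2p)^p_k$.

  Let $Y_0$ consist of the pairs $(x,u)$ where $x\in X$ and $u$ assigns a number $u(K)\in[N]$ to each chain $K\ni x$. Put
  \[
    (x,u)\lhd(y,v) \quad\text{iff}\quad x\sqsubset y \text{ and } u(K)<v(K) \text{ for all chains } K\ni x,y,
  \]
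  and let $\sqsubseteq$ on $Y_0$ be the reflexive and transitive closure of $\lhd$. First coordinates strictly increase along $\lhd$.
  Hence this is a partial order, and ordering $Y_0$ by first coordinates, with ties broken arbitrarily, gives a linear extension.
  To obtain $Y$, add for each downset $Z$ of $Y_0$ a new maximal point whose set of strict predecessors is $Z$, and put the new points
  last in the linear order.

  Each strictly increasing $\alpha:\Pi\to[N]$ defines a map
  \[
    e_\alpha:X\to Y_0,\qquad e_\alpha(x)=\bigl(x,\ K\mapsto\alpha(K,x)\bigr).
  \]
  This is an embedding: $x\sqsubset y$ implies $e_\alpha(x)\lhd e_\alpha(y)$, and the first coordinate shows that $e_\alpha$
  reflects $\sqsubseteq$ and preserves $<$.

  Given a $k$-coloring of $\hom(X,Y)$, color each $p$-element set $\alpha(\Pi)\subseteq[N]$ by the color of $e_\alpha$.
  Let $H$ be a homogeneous set of size $2p$. Label its elements, in increasing order, as $\beta(K,\epsilon,x)$, where the triples
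  with $(K,x)\in\Pi$ and $\epsilon\in\{0,1\}$ are ordered lexicographically. Put
  \[
    a(x)=\bigl(x,\ K\mapsto\beta(K,0,x)\bigr),\qquad b(x)=\bigl(x,\ K\mapsto\beta(K,1,x)\bigr),
  \]
  and let $z$ be the point added for the downset generated by $a(X)$.

  (i) We have $h_D=e_\alpha$, where $\alpha(K,x)$ is $\beta(K,0,x)$ for $x\in D$ and $\beta(K,1,x)$ for $x\notin D$.
  This $\alpha$ is strictly increasing, because a downset meets each chain in an initial segment. Its values lie in $H$, so
  the color of $h_D$ does not depend on $D$.

  (ii) Only $b(x)\not\sqsubseteq z$ needs proof. If $b(x)\sqsubseteq z$, then for some $y\in X$ and $r\ge0$ we have
  \[
    b(x)=(x_0,u_0)\lhd\dots\lhd(x_r,u_r)=a(y).
  \]
  Then $K=\{x_0,\ldots,x_r\}$ is a chain and $\beta(K,1,x)=u_0(K)\le u_r(K)=\beta(K,0,y)$. This contradicts the labeling of $H$.
\end{proof}

\begin{EX}
  Let $X\in\calP_4$ be the diamond with bottom $1$, top $4$ and incomparable elements $2$ and $3$. The chain $K=\{1,2,4\}$ receives
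  six consecutive elements of $H$. In increasing order they are the $K$-coordinates of
  \[
    a(1),\ a(2),\ a(4),\ b(1),\ b(2),\ b(4).
  \]
  The downset $\{1,2\}$ selects $a(1),a(2),b(4)$, and the downset $\{1,3\}$ selects $a(1),b(2),b(4)$. Both selections are increasing.
  A coordinate shared by $2$ and $3$ would put $2$ before $3$ for the first downset and $3$ before $2$ for the second, and a coloring
  could detect the difference. This is why the coordinates are indexed by chains.
\end{EX}

We now apply the lemma once for each point.

\begin{THM}\label{thm.local}
  For all $n,k\ge1$ there is a linearly ordered poset $C$ with the following property. For each $k$-coloring $\chi$ of the partial maps
  $[n]\pto C$ there are embeddings $g_P:P\to C$, $P\in\calP_n$, such that for all $P,Q\in\calP_n$ and $E\subseteq[n]$,
  \begin{equation}\label{eq.local}
    \restr PE=\restr QE \quad\text{implies}\quad \chi(\restr{g_P}E)=\chi(\restr{g_Q}E).
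  \end{equation}
\end{THM}
\begin{proof}
  We use induction on $n$, for all $k$ at once. For $n=1$ take a single point.
  To pass from $n$ to $n+1$, let $X$ satisfy the statement for $n$ and $k^{1+2^n}$ colors. Let $C$ be given by Lemma~\ref{lem.step}
  for $X$ and $k^{(|X|+1)^n}$ colors.

  Let $\chi$ be a $k$-coloring of the partial maps $[n+1]\pto C$. Color each $h\in\hom(X,C)$ by the list $(\chi(h\circ s))_{s:[n]\pto X}$,
  and take $a$, $b$, $z$ from the lemma. As $a=h_X$, part~(i) gives
  \begin{equation}\label{eq.insens}
    \chi(h_D\circ s)=\chi(a\circ s) \quad\text{for all downsets $D$ of $X$ and all } s:[n]\pto X.
  \end{equation}
  For $s:[n]\pto X$ with domain $E$ and for $J\subseteq[n]$, let $s^J:E\cup\{n+1\}\to C$ be the map that equals $a\circ s$ on $E\cap J$,
  equals $b\circ s$ on $E\setminus J$, and sends $n+1$ to~$z$. Put
  \[
    \chi'(s)=\Bigl(\chi(a\circ s),\ \bigl(\chi(s^J)\bigr)_{J\subseteq[n]}\Bigr).
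  \]
  This is a $k^{1+2^n}$-coloring, so there are embeddings $g'_R:R\to X$, $R\in\calP_n$, satisfying \eqref{eq.local} for $\chi'$.

  For $P\in\calP_{n+1}$ let $P'=\restr P{[n]}$ and $J(P)=\{i: i\sqsubset n+1 \text{ in } P\}$, and put
  \[
    g_P=(g'_{P'})^{J(P)}.
  \]
  Let $D$ be the downset of $X$ generated by $g'_{P'}(J(P))$. Since $J(P)$ is a downset and $g'_{P'}$ is an embedding,
  $g'_{P'}(i)\in D$ holds exactly when $i\in J(P)$. So $g_P$ agrees on $[n]$ with the embedding $h_D\circ g'_{P'}$,
  and by part~(ii) of the lemma it is an embedding of all of $P$.

  Suppose that $\restr PE=\restr QE$. Let $s$ and $t$ be the restrictions of $g'_{P'}$ and $g'_{Q'}$ to $E\cap[n]$, so that $\chi'(s)=\chi'(t)$.
  If $n+1\notin E$, then \eqref{eq.insens} gives
  \[
    \chi(\restr{g_P}E)=\chi(a\circ s)=\chi(a\circ t)=\chi(\restr{g_Q}E).
  \]
  If $n+1\in E$, then $J(P)\cap E$ and $J(Q)\cap E$ are the same set $J$, and
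  \[
    \chi(\restr{g_P}E)=\chi(s^J)=\chi(t^J)=\chi(\restr{g_Q}E).\qedhere
  \]
\end{proof}

Several features of this argument have precedents. The plan of first making the color of a copy depend only on its position
in $[n]$, and then applying Ramsey's theorem, is that of the partite construction of Ne\v set\v ril and R\"odl (see~\cite{HK}).
Making a coloring insensitive to one choice after another is familiar from Shelah's proof of the Hales-Jewett Theorem~\cite{Shelah}.
Ramsey's theorem is applied to the coordinates of a poset already in~\cite{PTW}, and a transitive closure is controlled through a
projection in~\cite{NR18}. What we have not seen elsewhere is the use of one coordinate for each chain in Lemma~\ref{lem.step}, and the
short induction that it permits.

\section{Posets, ultrametric spaces and metric spaces}
\label{sec.cases}

We first deduce the Ramsey property for posets. We then transfer it to spaces with distances in an ordered monoid,
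which include both ultrametric and metric spaces.

\begin{THM}[cf.\ {\cite[Theorem 4.1]{Mas}}]\label{thm.posets}
  The Ramsey property holds for $\catP$.
\end{THM}
\begin{proof}
  Let $A$ embed into $B$. Take $n\longrightarrow(|B|)^{|A|}_k$, and take $C$ from Theorem~\ref{thm.local} for $n$ and $k$.
  For an $|A|$-element set $E\subseteq[n]$ let $\iota_E:A\to E$ be the increasing bijection. Fix a $P_E\in\calP_n$ for which
  $\iota_E:A\to P_E$ is an embedding, for instance by leaving the points outside $E$ incomparable to all others.

  Let $\hom(A,C)$ be $k$-colored. For $s:E\to C$ let $\chi(s)$ be the color of $s\circ\iota_E$ if this is an embedding, and
  give all remaining partial maps $[n]\pto C$ any of the $k$ colors. Take the embeddings $g_P$ from Theorem~\ref{thm.local}, and
  color $E$ by the color of $g_{P_E}\circ\iota_E$. Let $H$ be a homogeneous set of size $|B|$. Choose $P\in\calP_n$ for which the increasing
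  bijection $j:B\to H$ is an embedding $B\to P$.

  If $f\in\hom(A,B)$ and $E=j(f(A))$, then $j\circ f=\iota_E$ and $\restr PE=\restr{P_E}E$. By~\eqref{eq.local},
  $g_P\circ j\circ f$ has the color of $E\subseteq H$. So the coloring is constant on $g_P\circ j\circ\hom(A,B)$.
\end{proof}

A \emph{distance monoid} (a notion due to Conant, see~\cite{HKN}) is a commutative monoid $(T,\oplus,0)$ with a linear order in which
$0$ is least and $r\le s$ implies $r\oplus t\le s\oplus t$. A \emph{$T$-metric space} is defined like a metric space, with distances in $T$
and with $\oplus$ in place of $+$. Call $e\in T$ \emph{idempotent} if $e\oplus e=e$. Let $\catV_T$ be the category, with embeddings,
of the linearly ordered $T$-metric spaces in which every ball of idempotent radius is an interval.

The next statement is the finite case of a theorem of Hubi\v cka, Kone\v cn\'y and Ne\v set\v ril~\cite{HKN}.
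The maps in our proof are adapted from~\cite[Section~4]{Mas}, and $F(M)$ is a version of the poset of formal balls (see~\cite{EH}).

\begin{THM}\label{thm.monoid}
  If $T\ne\{0\}$ is a finite distance monoid, then $\catV_T$ has the Ramsey property.
\end{THM}
\begin{proof}
  By Theorems~\ref{thm.transfer} and~\ref{thm.posets} we only need a pre-adjunction $F:\Ob(\catV_T)\rightleftarrows\Ob(\catP):G$.
  Let $m=\max T$.

  For $M\in\Ob(\catV_T)$ order $M\times T$ linearly by the second coordinate and then by the first. Put
  \[
    (x,s)\sqsubseteq(y,t) \quad\text{iff}\quad s\oplus d(x,y)\le t.
  \]
  This is a preorder by the triangle inequality. Let $F(M)$ be the poset of its equivalence classes $[x,s]$.
  If $(x,s)\sqsubseteq(y,t)$, then either $s<t$, or $s=t$ and the two pairs are equivalent.
  The set $\{r: s\oplus r=s\}$ is an initial segment of $T$ closed under $\oplus$. Hence its maximum $e$ is idempotent, and
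  $[x,s]=B(x,e)\times\{s\}$ is an interval. The linear order therefore passes to the classes, where it extends $\sqsubseteq$.

  For $C\in\Ob(\catP)$ let $G(C)$ be the set of maps $p:T\to C$ with $p(s)\sqsubseteq p(t)$ whenever $s\le t$. Put
  \[
    p\approx_r q \quad\text{iff}\quad p(s)\sqsubseteq q(s\oplus r) \text{ and } q(s)\sqsubseteq p(s\oplus r) \text{ for all } s\in T.
  \]
  Let $d(p,q)$ be the least $r$ with $p\approx_r q$, or $m$ if there is none. The relations $\approx_r$ are symmetric, $\approx_0$ is equality,
  and $p\approx_r q\approx_{r'}w$ implies $p\approx_{r\oplus r'}w$. Since $m\ne0$ and $m\oplus r=m$ for all $r$, it follows that $d$ is a $T$-metric.

  It remains to order $G(C)$. For an idempotent $e<m$ let $T_e=\{s: s\oplus e=s\}$. Then
  \[
    d(p,q)\le e \quad\text{iff}\quad p \text{ and } q \text{ agree on } T_e.
  \]
  Indeed, if $p\approx_r q$ with $r\le e$, then each $s\in T_e$ has $s\oplus r=s$, whence $p(s)=q(s)$.
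  Conversely, agreement on $T_e$ gives $p(s)\sqsubseteq p(s\oplus e)=q(s\oplus e)$ for all $s$, and likewise with $p$ and $q$ exchanged.
  The sets $T_e$ shrink as $e$ grows, so $T$ can be listed with each $T_e$ as an initial part of the list. Order $G(C)$ lexicographically
  along this list, using the linear order of $C$. The balls of radius $e$ are then intervals, and a ball of radius $m$ is the whole space.
  Thus $G(C)\in\Ob(\catV_T)$.

  For an embedding $u:F(M)\to C$ define $\Phi(u)=\hat u:M\to G(C)$ by
  \[
    \hat u(x)(s)=u([x,s]).
  \]
  We have $\hat u(x)\approx_r\hat u(y)$ iff $s\oplus d(x,y)\le s\oplus r$ for all $s$, that is, iff $d(x,y)\le r$. So $\hat u$ preserves distances.
  If $x<y$, then $[x,s]\le[y,s]$ for all $s$, strictly for $s=0$, and so $\hat u(x)<\hat u(y)$. Hence $\hat u$ is an embedding.

  Finally, let $f:M'\to M$ be an embedding. The map $(x,s)\mapsto(f(x),s)$ preserves and reflects both the preorder and the linear order.
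  It therefore induces an embedding $v:F(M')\to F(M)$, and $\Phi(u)\circ f=\Phi(u\circ v)$. This is~(PA).
\end{proof}

In the remaining proofs we look for a $C\longrightarrow(B)^A_k$ where $A$ embeds into $B$. We may assume that $|B|\ge2$, since otherwise $C=B$ will do.

\begin{THM}[cf.\ {\cite[Theorem 4.2]{Mas}}]\label{thm.ultra}
  The Ramsey property holds for $\catU_S$, where $S$ is any set of nonnegative reals. In particular it holds for $\catU$.
\end{THM}
\begin{proof}
  Let $T$ be the set of distances of $B$, with $\oplus=\max$. All elements of $T$ are idempotent, so $\catV_T=\catU_T$.
  This is a full subcategory of $\catU_S$ containing $A$ and $B$, and Theorem~\ref{thm.monoid} applies.
\end{proof}

Following~\cite{Mas}, call $S=\{0=s_0<s_1<\dots<s_\ell\}\subseteq\RR$ \emph{tight} if $s_{i+j}\le s_i+s_j$ whenever $i+j\le\ell$.

\begin{THM}[cf.\ {\cite[Theorems 3.3 and 4.4]{Mas}}]\label{thm.met}
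  $(a)$ For a finite tight set $S$, the category $\catM_S$ has the Ramsey property if and only if the operation
  $r\oplus s=\max\{t\in S: t\le r+s\}$ on $S$ is associative.

  $(b)$ If $\Gamma\subseteq\RR$ contains $0$ and is closed under addition, and $I\subseteq\RR$ is an interval, then
  $\catM_{\{0\}\cup(I\cap\Gamma)}$ has the Ramsey property.

  $(c)$ The Ramsey property holds for $\catM$, $\catM_\QQ$, $\catM_\ZZ$ and for linearly ordered graphs.
\end{THM}
\begin{proof}
  Note first that if $0$ and $\max T$ are the only idempotents of $T$, then $\catV_T$ allows all linear orders.

  $(a)$ Let $\oplus$ be associative. Then $S$ is a distance monoid, and $S$-metric spaces are just metric spaces with distances in $S$.
  For $0<i<\ell$ we have $s_{i+1}\le s_1+s_i\le2s_i$, so $s_i$ is not idempotent. Hence $\catM_S=\catV_S$, and Theorem~\ref{thm.monoid} applies.

  Let $\oplus$ be nonassociative. By commutativity there are $r,s,t\in S$, necessarily nonzero, with $(r\oplus s)\oplus t>r\oplus(s\oplus t)$.
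  Put $c=r\oplus s$, and let $A$ be two points at distance $c$. Let $B$ consist of two triangles $x_i<y_i<z_i$, $i=1,2$, with
  \begin{align*}
    d(x_1,y_1)&=c, & d(x_1,z_1)&=r,         & d(y_1,z_1)&=s,\\
    d(x_2,y_2)&=c, & d(x_2,z_2)&=c\oplus t, & d(y_2,z_2)&=t,
  \end{align*}
  where $z_1<x_2$ and all distances between the triangles are $\max S$.
  In any $C\in\Ob(\catM_S)$ color a copy $x<y$ of $A$ red if some $z$ has $d(x,z)=r$ and $d(y,z)=s$, and blue otherwise.
  In each copy of $B$ the pair $x_1,y_1$ is red. The pair $x_2,y_2$ is blue, since a point $z$ making it red would give
  \[
    c\oplus t=d(x_2,z_2)\le r\oplus d(z,z_2)\le r\oplus(s\oplus t).
  \]
  So the Ramsey property fails.

  $(b)$ Let $m$ be the diameter of $B$. Let $T$ be the finite set of those sums of distances of $B$, with repetitions allowed,
  that do not exceed $m$. With $r\oplus s=\min\{r+s,m\}$ it is a distance monoid whose only idempotents are $0$ and $m$, so $\catV_T=\catM_T$.
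  Each nonzero element of $T$ belongs to $\Gamma$, and it belongs to $I$ because it lies between two nonzero distances of $B$.
  Thus $\catM_T$ is a full subcategory of $\catM_{\{0\}\cup(I\cap\Gamma)}$ containing $A$ and $B$, and Theorem~\ref{thm.monoid} applies.

  $(c)$ Use $(b)$ with $I=\RR$ and $\Gamma=\RR,\QQ,\ZZ$. For graphs take $I=[1,2]$ and $\Gamma=\ZZ$, and read distance $1$ as an edge.
\end{proof}

\begin{EX}\label{ex.counter}
  Theorem~4.4$(a)$ of~\cite{Mas} asserts the Ramsey property of $\catM_S$ for all finite tight $S$. The set $S=\{0,2,3,4,6,7\}$ is tight, but
  $(2\oplus2)\oplus3=7$ and $2\oplus(2\oplus3)=6$, so it is a counterexample. The gap is in Case~3 of the proof given there, which needs
  $s_i+s_p\le s_{i+p}$, whereas tightness is the reverse inequality. Parts $(b)$ and $(c)$ of that theorem are true as stated, as shown above.
\end{EX}

We end with some background on distance sets. Sauer~\cite{Sauer} showed that the associativity in Theorem~\ref{thm.met}$(a)$ is equivalent to the
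4-values condition of~\cite{DLPS}, which characterizes amalgamation. Our red and blue coloring is an instance of the standard argument of
Ne\v set\v ril and R\"odl that Ramsey classes amalgamate (see~\cite{HK}). Ramsey expansions for general sets and monoids of distances are
obtained in~\cite{HN,HKN,HKNS} by methods that rest on the partite construction. Theorem~\ref{thm.monoid} shows that for finite monoids
Ramsey's theorem is enough.

\begin{thebibliography}{99}

\bibitem{DLPS}
C.~Delhomm\'e, C.~Laflamme, M.~Pouzet, N.~Sauer. Divisibility of countable metric spaces. European J. Combin. 28 (2007).

\bibitem{EH}
A.~Edalat, R.~Heckmann. A computational model for metric spaces. Theoret. Comput. Sci. 193 (1998).

\bibitem{Fouche}
W.~L.~Fouch\'e. Symmetry and the Ramsey degree of posets. Discrete Math. 167/168 (1997).

\bibitem{GR}
R.~L.~Graham, B.~L.~Rothschild. Ramsey's theorem for $n$-parameter sets. Trans. Amer. Math. Soc. 159 (1971).

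\bibitem{Hub}
J.~Hubi\v cka. Big Ramsey degrees using parameter spaces. arXiv:2009.00967.

\bibitem{HK}
J.~Hubi\v cka, M.~Kone\v cn\'y. Twenty years of Ne\v set\v ril's classification programme of Ramsey classes. arXiv:2501.17293.

\bibitem{HKN}
J.~Hubi\v cka, M.~Kone\v cn\'y, J.~Ne\v set\v ril. Conant's generalised metric spaces are Ramsey. arXiv:1710.04690.

\bibitem{HKNS}
J.~Hubi\v cka, M.~Kone\v cn\'y, J.~Ne\v set\v ril, N.~Sauer. Ramsey expansions of $S$-metric spaces. arXiv:2610.26167.

\bibitem{HN}
J.~Hubi\v cka, J.~Ne\v set\v ril. All those Ramsey classes (Ramsey classes with closures and forbidden homomorphisms). arXiv:1606.07979.

\bibitem{Mas}
D.~Ma\v sulovi\'c. Pre-adjunctions and the Ramsey property. European J. Combin. 70 (2018). Statements are quoted from arXiv:1609.06832.

\bibitem{Nesetril}
J.~Ne\v set\v ril. Metric spaces are Ramsey. European J. Combin. 28 (2007).

\bibitem{NR84}
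J.~Ne\v set\v ril, V.~R\"odl. Combinatorial partitions of finite posets and lattices -- Ramsey lattices. Algebra Universalis 19 (1984).

\bibitem{NR18}
J.~Ne\v set\v ril, V.~R\"odl. Ramsey partial orders from acyclic graphs. Order 35 (2018); arXiv:1608.04662.

\bibitem{NVT}
L.~Nguyen Van Th\'e. Ramsey degrees of finite ultrametric spaces, ultrametric Urysohn spaces and dynamics of their isometry groups.
European J. Combin. 30 (2009).

\bibitem{PTW}
M.~Paoli, W.~T.~Trotter, J.~W.~Walker. Graphs and orders in Ramsey theory and in dimension theory. In: Graphs and Order (I.~Rival, ed.), Reidel, 1985.

\bibitem{Ramsey}
F.~P.~Ramsey. On a problem of formal logic. Proc. London Math. Soc. 30 (1930).

\bibitem{Sauer}
N.~Sauer. Distance sets of Urysohn metric spaces. Canad. J. Math. 65 (2013).

\bibitem{Shelah}
S.~Shelah. Primitive recursive bounds for van der Waerden numbers. J. Amer. Math. Soc. 1 (1988).

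\bibitem{Sokic}
M.~Soki\'c. Ramsey properties of finite posets. Order 29 (2012).

\bibitem{SZ}
S.~Solecki, M.~Zhao. A Ramsey theorem for partial orders with linear extensions. arXiv:1409.5846.

\end{thebibliography}

\end{document}
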